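\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\Du}{\underline{\underline{D}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short computation of the f-invariants of beta-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hornbostel and Naumann expressed the f-invariants of the elements $\beta_t$ ($p\nmid t$) and $\beta_{s2^n,2^n}$ ($p=2$) of the Adams-Novikov $2$-line as divided congruences. We derive their formulas by applying a single ring homomorphism to the equations which define these elements. The same homomorphism supplies the congruences between modular forms that are needed. We also recover their criterion for Kervaire invariant one.
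\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. In the Adams-Novikov spectral sequence
\[ \Ext^{s,t}:=\Ext^{s,t}_{\BP_*\BP}(\BP_*,\BP_*)\Rightarrow \pi^s_{t-s}\otimes\Z_{(p)}, \]
the $0$-line is measured by the degree and the $1$-line by the e-invariant. For the $2$-line, G. Laures \cite{L1} introduced the f-invariant
\[ f:\Ext^{2,2k}\longrightarrow \Du_k\otimes\Q/\Z, \]
whose target is built from N. Katz' divided congruences of modular forms. The main result of J. Hornbostel and N. Naumann in \cite{HN} is the value of $f$ on two infinite families of $\beta$-elements (Theorems 10 and 19 of the arXiv version). Our aim is a short proof of both theorems in full, starting from the definition of $f$.

The original proof writes out cobar cocycles for the $\beta$-elements and evaluates them term by term. At $p=2$ it also identifies two modular forms $a_1,a_3$ with Eisenstein series, and then obtains a congruence between them from divisor sums. The closest later work is that of M. Behrens and G. Laures \cite[Theorem 4.2]{BL}. For $p\ge5$ they found a closed formula for $f$, of the shape $p^{-r}E_{p-1}^{-j}(g-q^0(g))$, by mapping the elliptic cobar complex to a semi-cosimplicial group which is identified through the topological $q$-expansion principle. H. von Bodecker \cite{vB1} adapted their argument to $p=2$ and treated all $\beta$-elements there, again with a congruence between Eisenstein series as input. Products of $\alpha$-elements are handled separately in \cite{vB2}.

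Our Proposition \ref{formula} is a form of the Behrens-Laures formula, and we claim no new values of $f$. The contribution is the proof. It uses one ring homomorphism $\rho$ from $\BP_*\BP$ to the divided congruences, works alike at all primes, and removes three ingredients of the arguments above.
\begin{itemize}
\item[i)] Elliptic spectra, their cooperations and the topological $q$-expansion principle are not used. The integrality of $\rho$ is read off from the formal group of the Tate curve.
\item[ii)] Since $\rho(v_1)$ is a constant congruent to $1$, the division by $v_1^j$ in the definition of a $\beta$-element never has to be carried out. No cocycle is expanded, the Hasse invariant is not inverted, and the representatives automatically have the right weights.
\item[iii)] No Eisenstein series occur. The congruence between $a_1$ and $a_3$ is the image under $\rho$ of the formula for $\eta_R(v_2)$.
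\end{itemize}
The map $\rho$ itself is known. It appears with the opposite sign in \cite[Section 3.1]{HN}, where it serves to study the Igusa tower, and it corresponds to the map $\rho^1$ of \cite[Section 4]{BL}. The idea of producing divided congruences from the formal group of the Tate curve is due to Katz \cite[Section 5]{K}.

Section \ref{construction} defines the $\beta$-elements, $\rho$ and $f$. Section \ref{arithmetic} contains two short computations with modular forms. In section \ref{results} we prove the formulas of \cite{HN} (Theorems \ref{first} and \ref{second}). We then deduce their criterion for Kervaire invariant one, and show that it does not depend on the choice of a representative (Corollary \ref{kervaire}). The results of \cite{HN} on the Igusa tower and on Chern numbers are neither used nor reproved.

\section{Beta-elements and the f-invariant}\label{construction}

We fix our notation for $\BP$-theory in section \ref{beta}. In section \ref{rho} we construct $\rho$, and in section \ref{finv} we use it to write down the f-invariant.

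\subsection{Beta-elements in the cobar complex}\label{beta}

We use the following standard facts from \cite[Appendix 2 and Section 4.3]{R}. Let $A:=\BP_*=\Z_{(p)}[v_1,v_2,\dots]$, with the Hazewinkel generators, and let $\Gamma:=\BP_*\BP=A[t_1,t_2,\dots]$. We regard $A$ as a subring of $\Gamma$ via the left unit. Ring homomorphisms from $\Gamma$ to a $\Z_{(p)}$-algebra correspond to strict isomorphisms between two $p$-typical formal group laws, and these laws are classified by the restrictions along the two units. The map
\begin{equation}\label{rational}
A_\Q\otimes A_\Q\longrightarrow\Gamma_\Q,\qquad x\otimes y\mapsto x\,\eta_R(y)
\end{equation}
is an isomorphism, and
\begin{equation}\label{unit}
\eta_R(v_1)=v_1+pt_1,\qquad \eta_R(v_2)\equiv v_2+v_1t_1^p-v_1^pt_1\pmod p.
\end{equation}
The groups $\Ext^{s,*}$ are the cohomology of the cobar complex
\[ A\stackrel{d}{\longrightarrow}\Gamma\stackrel{d}{\longrightarrow}\Gamma\otimes_A\Gamma\longrightarrow\cdots, \]
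where $dx=\eta_R(x)-x$ and $d\gamma=1\otimes\gamma-\psi(\gamma)+\gamma\otimes1$, with $\psi$ the coproduct.

Let $j,k\ge1$ and let $x\in A_{2k+2j(p-1)}$ be invariant modulo $(p,v_1^j)$. This means that
\begin{equation}\label{invariant}
\eta_R(x)-x\equiv v_1^jz\pmod p\qquad\text{for some }z\in\Gamma_{2k}.
\end{equation}
Modulo $p$, the element $v_1$ is invariant and is not a zero divisor, so $p$ divides $dz$. The class
\[ \beta(x,j):=[\,dz/p\,]\in\Ext^{2,2k} \]
is the image of $x$ under the connecting homomorphisms for $v_1^j$ and $p$.

For $p\nmid t$ one puts $\beta_t:=\beta(v_2^t,1)$. For $p=2$, $n\ge0$ and odd $s\geq 1$ one puts $\beta_{s2^n,2^n}:=\beta(x_n^s,2^n)$, where $x_n$ is the element of \cite{MRW} read modulo $(2,v_1^{2^n})$:
\begin{equation}\label{xn}
x_0=v_2,\qquad x_1=v_2^2,\qquad x_n=(v_2^4+v_1^3v_2^3)^{2^{n-2}}\quad(n\ge2).
\end{equation}
In each case the invariance follows from (\ref{unit}). Finally, for $p=2$ and odd $t$, the element $\alpha_t\in\Ext^{1,2t}$ is the class of $d(v_1^t)/2$. In particular $\alpha_1=[t_1]$.

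\subsection{From cooperations to divided congruences}\label{rho}

Let $N$ be prime to $p$ and let $\zeta$ be a primitive $N$-th root of unity. Put $W:=\Z_p[\zeta]$ and $K:=W[1/p]$, and let $M=\bigoplus_{i\ge0}M_i$ be the ring of holomorphic modular forms for $\Gamma_1(N)$ over $K$. Evaluation on the Tate curve, with its canonical differential and the point of order $N$ given by $\zeta$, is the $q$-expansion $M\to K[[q]]$, $g\mapsto g(q)$. We write $q^0(g)$ for the constant term of $g(q)$, and put $M_{\le k}:=M_0\oplus\dots\oplus M_k$. The divided congruences are
\[ D:=\{g\in M\mid g(q)\in W[[q]]\}, \]
and we set
\[ D_k:=D\cap M_{\le k},\qquad \Du_k:=D_k+K+M_k. \]

We fix an elliptic orientation $\varphi:A\to M$. Thus $\varphi$ maps $A_{2i}$ to forms of weight $i$ defined over $W$, and it classifies the $p$-typification of the formal group law of the universal curve, in a parameter normalised for the invariant differential. Nothing more is assumed about $N$ and $\varphi$, so all the choices made in \cite{HN} are covered.

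By (\ref{rational}) there is a unique ring homomorphism $\rho:\Gamma_\Q\to M$ with
\begin{equation}\label{defrho}
\rho(x)=q^0\varphi(x),\qquad \rho(\eta_R(x))=\varphi(x)\qquad(x\in A).
\end{equation}
We put
\[ a:=\rho(v_1)\in W,\qquad b:=\rho(v_2)\in W,\qquad T:=\rho(t_1)=\frac{\varphi(v_1)-a}{p}. \]

\begin{prop}\label{integral}
We have $\rho(\Gamma_{2k})\subseteq D_k$ for all $k\ge0$, and $a\equiv1\pmod p$.
\end{prop}

\begin{proof}
The formal group of the Tate curve over $\Z((q))$ is isomorphic to $\Gm$, with the canonical differential corresponding to $du/u$ \cite[8.8]{KM}. So the law $F$ over $W[[q]]$ classified by $x\mapsto\varphi(x)(q)$ has a strict isomorphism $\theta:F\to\Gm$ over $W((q))$. As $\theta=\exp(\log_F)-1$, its coefficients lie in $W((q))\cap K[[q]]=W[[q]]$. Setting $q=0$ gives a strict isomorphism $\theta_0:F_0\to\Gm$ over $W$, where $F_0$ is classified by $q^0\varphi$.

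Hence $F$ and $F_0$ are strictly isomorphic over $W[[q]]$. This yields a ring homomorphism $\Gamma\to W[[q]]$ with $x\mapsto q^0\varphi(x)$ and $\eta_R(x)\mapsto\varphi(x)(q)$. By (\ref{rational}) it is $\gamma\mapsto\rho(\gamma)(q)$, so $\rho(\Gamma)\subseteq D$. The bound on the weights is clear from (\ref{rational}) and (\ref{defrho}).

Modulo $p$, the $p$-series of $F_0$ is $aX^p+\cdots$ and that of $\Gm$ is $X^p$. The strict isomorphism $\theta_0$ preserves the coefficient of $X^p$, so $a\equiv1$.
\end{proof}

\subsection{The f-invariant and its representatives}\label{finv}

By (\ref{rational}), the rationalised cobar complex has terms $A_\Q^{\otimes(s+1)}$, and its differential is the alternating sum of the insertions of $1$. It is exact in degrees $s>0$: a contraction is given by applying the augmentation $A_\Q\to\Q$ to the first factor. So a $2$-cocycle $c$ of internal degree $2k>0$ can be written as $c=dw$ with $w\in\Gamma_{2k}\otimes\Q$. Its f-invariant is
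\begin{equation}\label{deff}
f([c]):=[-\rho(w)]\in M_{\le k}/\Du_k=\Du_k\otimes\Q/\Z.
\end{equation}
The class $[c]$ determines $w$ modulo $\Gamma_{2k}+d(A_{2k}\otimes\Q)$. By Proposition \ref{integral} and (\ref{defrho}), $\rho$ maps this group into $\Du_k$, so $f$ is well defined. This is the definition in \cite[Section 2]{HN}, where $[c]\mapsto[w]$ is called $\delta^{-1}$ and $-\rho$ is the orientation followed by $\iota^2$; see also \cite[Sections 4 and 5]{L3}.

For $g\in D_k$, the class of $g/p$ in $M_{\le k}/\Du_k$ depends only on the image of $g$ in $D/pD$, because $D_k\cap pD=pD_k$. We say that $h\in D/pD$ \emph{represents} $f(\xi)$, and write
\[ f(\xi)\doteq h, \]
if $f(\xi)=[g/p]$ for some $g\in D_k$ which reduces to $h$. The formulas of \cite{HN} are meant in this sense. We denote elements of $D$ and their images in $D/pD$ by the same letters.

\section{The arithmetic input}\label{arithmetic}

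In section \ref{congruence} we express $\varphi(v_2)$ modulo $p$ through $T$. In section \ref{three} we make this explicit for $p=2$ and $N=3$.

\subsection{A divided congruence}\label{congruence}

Applying $\rho$ to the second formula in (\ref{unit}) and using Proposition \ref{integral}, we get
\begin{equation}\label{AS}
\varphi(v_2)=T^p-T+b\qquad\text{in }D/pD.
\end{equation}

For $u\in\Z_p^*$, the diamond operator $[u]$ multiplies $M_i$ by $u^i$. These operators preserve $D$ by a theorem of Katz \cite[Section 1]{K}. (He works with full level structures; our $D$ is the intersection of his ring with the graded subring $M$.) Before section \ref{project}, this serves only to define the rings in which \cite{HN} state their results, namely
\[ V_{1,0}:=(D/pD)^{\Z_p^*}\ \subseteq\ V_{1,2}:=(D/pD)^{1+p^2\Z_p}. \]
The form $\varphi(v_2)$ is integral and its weight is divisible by $p-1$. Also $[u]T-T=\frac{u^{p-1}-1}{p}\varphi(v_1)$. Therefore
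\begin{equation}\label{V}
\varphi(v_2)\in V_{1,0}\qquad\text{and}\qquad T\in V_{1,2}.
\end{equation}

\subsection{Level three}\label{three}

Let $p=2$ and $N=3$. An elliptic curve with a nowhere vanishing invariant differential $\omega$ and a point $P$ of order $3$ has a unique normal form
\[ y^2+a_1xy+a_3y=x^3,\qquad \omega=\frac{dx}{2y+a_1x+a_3},\qquad P=(0,0). \]
It is obtained by moving $P$ to the origin and the tangent at $P$ to the line $y=0$ \cite[Proposition 3.2]{MR}. This defines the modular forms $a_1\in M_1$ and $a_3\in M_3$. As in \cite{HN}, we use the orientation given by the parameter $X=-x/y$.

\begin{prop}\label{level3}
We have $\varphi(v_1)=a_1$, $\varphi(v_2)=a_3$ and $b\equiv1\pmod2$.
\end{prop}

\begin{proof}
With $Y=-1/y$ the curve becomes $Y=X^3+a_1XY+a_3Y^2$, and
\[ \omega=\frac{dX}{1-a_1X-2a_3Y}=\bigl(1+a_1X+a_1^2X^2+(a_1^3+2a_3)X^3+\cdots\bigr)dX. \]
So the coefficients of $X^2$ and $X^4$ in the logarithm are $l_1=a_1/2$ and $l_2=(a_1^3+2a_3)/4$. Hazewinkel's formulas $v_1=2l_1$ and $v_2=2l_2-l_1v_1^2$ give the first two claims.

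The Tate curve is $y^2+xy=x^3+a_4(q)x+a_6(q)$, with differential $dx/(2y+x)$. The point $P$ given by $\zeta$ has coordinates $x_P,y_P\in W[[q]]$, and the constant term of $x_P$ is $\zeta/(1-\zeta)^2=-1/3$ \cite[V.3]{Si}. If $\lambda$ is the slope of the tangent at $P$, the normal form is reached by the substitution $(x,y)\mapsto(x+x_P,\,y+\lambda x+y_P)$. The resulting coefficient of $y$ is $a_3(q)=x_P+2y_P$. Hence $b\equiv-1/3\equiv1\pmod 2$.
\end{proof}

\section{The two families and the Kervaire elements}\label{results}

We evaluate $f$ on every $\beta(x,j)$ and specialise to the two families in sections \ref{family1} and \ref{family2}. Section \ref{project} gives the application to the Kervaire invariant.

\subsection{The elements $\beta_t$}\label{family1}

Here $p$, $N$ and $\varphi$ are as in section \ref{rho}.

\begin{prop}\label{formula}
For $x$ and $j$ as in (\ref{invariant}), we have $f(\beta(x,j))\doteq q^0\varphi(x)-\varphi(x)$.
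\end{prop}

\begin{proof}
Taking $w=z/p$ in (\ref{deff}) gives $f(\beta(x,j))=[-\rho(z)/p]$. By Proposition \ref{integral} we have $\rho(z)\in D_k$, and $\rho$ induces a ring homomorphism $\Gamma/p\to D/pD$ which sends $v_1$ to $1$. Thus in $D/pD$
\[ \rho(z)=\rho(v_1^jz)=\rho(\eta_R(x)-x)=\varphi(x)-q^0\varphi(x).\qedhere \]
\end{proof}

\begin{theorem}[{\cite[Theorem 10]{HN}}]\label{first}
If $t\ge1$ is prime to $p$, then
\[ f(\beta_t)\doteq b^t-(T^p-T+b)^t\in V_{1,0}. \]
\end{theorem}

\begin{proof}
Proposition \ref{formula} gives $f(\beta_t)\doteq b^t-\varphi(v_2)^t$. Now use (\ref{AS}) and (\ref{V}).
\end{proof}

\begin{remark}
The proof of Proposition \ref{formula} also covers elements of higher order. Suppose that $v_1^j$ is invariant modulo $p^r$ and that (\ref{invariant}) holds modulo $p^r$. Then $f([dz/p^r])=[g/p^r]$, where $g=-\rho(z)\in D_k$ is congruent to $a^{-j}(q^0\varphi(x)-\varphi(x))$ modulo $p^rD$.
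\end{remark}

\subsection{The elements $\beta_{s2^n,2^n}$}\label{family2}

From now on $p=2$, $N=3$ and $\varphi$ is as in section \ref{three}.

\begin{theorem}[{\cite[Theorem 19]{HN}}]\label{second}
Let $s,t\ge1$ be odd. Then
\begin{align*}
f(\alpha_1\alpha_t)&\doteq (a_1-1)/2,\\
f(\beta_s)&\doteq 1+a_3^s,\\
f(\beta_{2s,2})&\doteq 1+a_3^{2s},\\
f(\beta_{s2^n,2^n})&\doteq\bigl(a_3^{2^n}+a_3^{3\cdot2^{n-2}}\bigr)^s\qquad(n\ge2).
\end{align*}
All of these representatives lie in $V_{1,2}$. In the first line one may also take $T$.
\end{theorem}

\begin{proof}
By Propositions \ref{integral} and \ref{level3}, the ring homomorphisms $q^0\varphi$ and $\varphi$ from $A$ to $D/2D$ send $(v_1,v_2)$ to $(1,1)$ and $(1,a_3)$ respectively; note that $a_1=a+2T$. Substituting these values into $x_n^s$, with $x_n$ as in (\ref{xn}), turns Proposition \ref{formula} into the last three lines.

Since $dt_1=0$, the element $w=v_1^tt_1/2$ satisfies $dw=\frac12d(v_1^t)\otimes t_1$. This cocycle represents $\alpha_t\alpha_1$, which equals $\alpha_1\alpha_t$ because $2\alpha_1=0$. So $f(\alpha_1\alpha_t)=[-a^tT/2]$, which is represented by $T$. Constants in $W$ represent zero, so $T+(a-1)/2=(a_1-1)/2$ is a representative as well. The assertion about $V_{1,2}$ follows from (\ref{V}).
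\end{proof}

\begin{remark}
In \cite{HN} the letter $T$ is used both for $(a_1-a)/2$ and for $(a_1-1)/2$. The second element has a geometric meaning. The substitution in the proof of Proposition \ref{level3} gives $a_1(q)=1+2\lambda$ and $\lambda^2+\lambda=3x_P$. So $(a_1-1)/2$ is the slope of the tangent to the Tate curve at $P$. It satisfies $\lambda^2+\lambda\equiv a_3$ modulo $2$, whereas $T^2+T\equiv1+a_3$ by (\ref{AS}).
\end{remark}

\subsection{Detecting the Kervaire element}\label{project}

Fix $n\ge3$ and put $k:=2^{n-1}$. By the definition of $D$, the $q$-expansion embeds $D/2D$ into $\F_4[[q]]$. The discriminant $a_3^3(a_1^3-27a_3)$ has $q$-expansion $q+\cdots$, and $a_1=1$ in $D/2D$. So the image of $a_3$ is a non-constant series, and is therefore transcendental over $\F_4$. Since $a_3=T^2+T+1$, the subring $\F_4[T]\subseteq V_{1,2}$ is a polynomial ring with basis $\{a_3^i,\,a_3^iT\mid i\ge0\}$. Coefficients will be taken with respect to this basis.

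We first bound the ambiguity of a representative. For this we use the classical fact that $M=K[a_1,a_3]$, see \cite[Appendix I]{HBJ}.

\begin{prop}\label{ambiguity}
An element $h\in\F_4[T]$ which represents zero in $M_{\le k}/\Du_k$ is a polynomial in $a_3$ of degree at most $k/3$.
\end{prop}

\begin{proof}
By assumption $h$ is the reduction of some $g\in D_k$ with $g/2\in\Du_k$. After changing $g$ by an element of $2D_k$, we have $g=c+m$ with $c\in K$ and $m\in M_k$. By (\ref{V}) the operator $[5]$ fixes $h$, so $(5^k-1)m=[5]g-g\in2D$. As $5^k-1$ is an odd multiple of $4k$, we get $2km\in D$ and hence $2kc\in W$.

We have $(a_1/a)^2=1+4(T/a+T^2/a^2)$. Repeated squaring gives $(a_1/a)^k=1+2kU$, where $U\in D$ reduces to $T^2+T=1+a_3$. The element
\[ g+2kcU=m+c\,(a_1/a)^k \]
lies in $D\cap M_k$. Write it as $\sum_{i\le k/3}c_i\,a_1^{k-3i}a_3^i$ with $c_i\in K$. All $c_i$ lie in $W$, since otherwise clearing denominators would give a non-trivial relation among the powers of $a_3$ in $D/2D$. Reducing modulo $2$, we find $h=\sum_{i\le k/3}c_ia_3^i+(2kc)(1+a_3)$. This has degree at most $k/3$ because $k\ge4$.
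\end{proof}

Like \cite{HN}, we now use three results from homotopy theory.
\begin{itemize}
\item[a)] The group $\Ext^{2,2k}$ is an $\F_2$-vector space. A basis consists of $\alpha_1\alpha_{k-1}$ and the $\beta_{s2^i,2^i}$ with $s$ odd and $(3s-1)2^i=k$ (\cite{Sh}, \cite[Corollary 5.4.5]{R}).
\item[b)] The Thom map to the classical Adams spectral sequence sends $\beta_{k/2,k/2}$ to $h_{n-1}^2$ and the other basis elements to zero \cite[Theorem 5.4.6]{R}.
\item[c)] A framed manifold of dimension $2^n-2$ has Kervaire invariant one exactly when it is detected by $h_{n-1}^2$ \cite{Br}.
\end{itemize}

\begin{cor}[{cf. \cite[Theorem 20 and Corollary 21]{HN}}]\label{kervaire}
For every $\xi\in\Ext^{2,2^n}$, the invariant $f(\xi)$ has a representative in $\F_4[T]$. In each such representative, the coefficient of $a_3^{2^{n-2}}$ equals the coefficient of $\beta_{2^{n-2},2^{n-2}}$ in $\xi$. If $\xi$ is the class of a framed manifold of dimension $2^n-2$, for instance the corner of a $(U,fr)^2$-manifold \cite{L2}, then this coefficient is its Kervaire invariant.
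\end{cor}

\begin{proof}
By a) and Theorem \ref{second}, a representative in $\F_4[T]$ exists. By Proposition \ref{ambiguity}, its coefficient at $a_3^{k/2}$ does not depend on the choice. This coefficient is therefore additive in $\xi$, and we evaluate it on the basis in a). It vanishes on $\alpha_1\alpha_{k-1}$, whose f-invariant is represented by $T$. For $\beta_{s2^i,2^i}$, Theorem \ref{second} gives a monic polynomial in $a_3$ of degree $s2^i=sk/(3s-1)$. This degree is $k/2$ for $s=1$ and is smaller for $s>1$, which proves the second assertion. The third follows from b) and c).
\end{proof}

\end{document}
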